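\documentclass[a4paper,reqno]{amsart}
\usepackage{a4wide,amssymb,mathrsfs}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\RR}{\mathbb R}
\newcommand{\cA}{\mathcal A}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\fa}{\mathfrak a}
\newcommand{\Dom}{\mathscr D}
\newcommand{\eps}{\varepsilon}
\newcommand{\norm}[1]{\|#1\|}
\newcommand{\one}{\mathbf 1}
\renewcommand{\Re}{\operatorname{Re}}
\allowdisplaybreaks

\begin{document}
\title[Sharp conditions for non-autonomous maximal regularity]{Sharp conditions in time for maximal regularity of non-autonomous evolution equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study maximal $L_p$--regularity for the problem
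\[ u'(t)+A(t)u(t)=f(t),\qquad u(0)=u_0, \]
where the operators $A(t)$ come from sesquilinear forms with a common domain in a Hilbert space $H$. We show that a concave modulus of continuity $\omega$ of the forms guarantees maximal $L_p$--regularity if and only if $\int_0(\omega(t)/t)^2\,dt<\infty$. The condition does not depend on $p$, and it allows all $u_0\in(H,\Dom(A(0)))_{1-1/p,p}$. We also determine, for each $p\in(1,\infty)$, all Besov classes of forms which guarantee maximal $L_p$--regularity. The critical class $W^{1/2}_2$ does so exactly when $p<2$. For $p=2$ it fails even for a one-dimensional diffusion equation with a real continuous coefficient. This answers a question of Arendt, Dier and Fackler.
\end{abstract}
\maketitle

\section{Introduction and main results}

Let $V\hookrightarrow H\hookrightarrow V'$ be a Gelfand triple of complex Hilbert spaces; real spaces are covered by complexification. We write $[\cdot\,|\,\cdot]$ for the scalar product of $H$ and $\langle\cdot,\cdot\rangle$ for its extension to $V'\times V$. The subject of this paper is the Cauchy problem
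\begin{equation}\label{P}\tag{P}
u'(t)+A(t)u(t)=f(t),\quad t\in(0,\tau],\qquad u(0)=u_0 .
\end{equation}
It is governed by sesquilinear forms $\fa(t;\cdot,\cdot)$, on which we make the following standing assumptions.
\begin{itemize}
\item[{[H1]}] All the forms are defined on $V\times V$.
\item[{[H2]}] $|\fa(t;v,w)|\le M\norm v_V\norm w_V$, with $M$ independent of $t$.
\item[{[H3]}] $\Re\fa(t;v,v)+\delta\norm v_H^2\ge\alpha\norm v_V^2$, with $\alpha>0$ and $\delta$ independent of $t$.
\item[{[H4]}] The operators given by $\langle\cA(t)v,w\rangle=\fa(t;v,w)$ form a Bochner measurable function $\cA:[0,\tau]\to\mathcal B(V,V')$.
\end{itemize}
The operator $A(t)$ is the part of $\cA(t)$ in $H$. For $1<p<\infty$ we put
\[
\beta(t,s):=\norm{\cA(t)-\cA(s)}_{\mathcal B(V,V')},\qquad Y_p:=(H,\Dom(A(0)))_{1-1/p,p}.
\]

\begin{definition}\label{def}
Problem \eqref{P} has \emph{maximal $L_p$--regularity} for the initial value $u_0\in H$ if, whenever $f\in L_p(0,\tau;H)$, exactly one $u\in W^1_p(0,\tau;H)$ satisfies $u(0)=u_0$ and, almost everywhere, $u(t)\in\Dom(A(t))$ and $u'(t)+A(t)u(t)=f(t)$. When no initial value is mentioned, we mean $u_0=0$.
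\end{definition}

For $f\in L_2(0,\tau;V')$ and $u_0\in H$, Lions \cite{Lions} proved that $u'+\cA u=f$, $u(0)=u_0$ has a unique solution in $W^1_2(0,\tau;V')\cap L_2(0,\tau;V)$. He asked how regular the forms must be in $t$ to obtain maximal regularity in $H$. Ouhabaz and Spina \cite{OS} showed that H\"older continuity of order greater than $1/2$ is enough. Haak and Ouhabaz \cite{HO} assumed that
\begin{equation}\label{mod}
\beta(t,s)\le\omega(|t-s|)
\end{equation}
with $\omega$ non-decreasing. They obtained maximal $L_p$--regularity for $u_0=0$ under the first of the conditions
\begin{equation}\label{HOcond}
\int_0^\tau\frac{\omega(t)}{t^{3/2}}\,dt<\infty,\qquad \int_0^\tau\Big(\frac{\omega(t)}t\Big)^p dt<\infty,
\end{equation}
and for all $u_0\in Y_p$ under both.

Later work has mostly used integral conditions. For $0<\sigma<1$ and $1\le r,q\le\infty$ we write $\cA\in B^\sigma_{r,q}$ if
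\[
h\mapsto h^{-\sigma}\norm{\beta(\cdot+h,\cdot)}_{L_r(0,\tau-h)}\quad\text{belongs to } L_q((0,\tau),dh/h),
\]
and we set $W^\sigma_r=B^\sigma_{r,r}$. Dier and Zacher \cite{DZ} treated $W^{1/2+\eps}_2$ for $p=2$, and Fackler \cite{F2} obtained $L_p$ versions, again with smoothness above $1/2$. For $p=2$, Dier \cite{Dier} treated symmetric forms of bounded variation, and Auscher and Egert \cite{AE} treated divergence-form operators whose coefficients have half a time derivative in BMO. Achache and Ouhabaz \cite{AO} reached $W^{1/2}_2$ for $p=2$ under two further hypotheses: the uniform Kato square root property, and uniform smallness of $\int\beta(t,s)^2|t-s|^{-1}ds$ over short intervals. Besov conditions were also studied by Achache, for $p\le2$ in \cite{A1} and, with smoothness $1-1/p$, for $p>2$ in \cite{A2}.

In the negative direction, Fackler \cite{F1} found symmetric $C^{1/2}$ forms without maximal $L_2$--regularity. Arendt, Dier and Fackler \cite{ADF} extended this to $B^{1/2}_{r,q}$ with $q>2$. Counterexamples in divergence form are due to Bechtel, Mooney and Veraar \cite{BMV} and, with a real $C^{1/2}$ coefficient in one dimension, to Niebel \cite{N}. These results leave two questions.

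\medskip\noindent{\bf Problem 1}: Which moduli $\omega$ in \eqref{mod} guarantee maximal $L_p$--regularity?

\medskip\noindent{\bf Problem 2} (\cite[Section 10]{ADF}): Does $\cA\in W^{1/2}_2$ imply maximal $L_2$--regularity, at least for symmetric forms, or under the uniform square root property? What happens on the rest of the critical boundary of the Besov scale?

\medskip
We solve both problems. By a \emph{scalar diffusion} we mean a form
\[
\fa(t;v,w)=\int_\Omega a(t,x)\,v_x\overline{w_x}\,dx,\qquad V=H^1_0(\Omega),\quad H=L_2(\Omega),
\]
where $\Omega$ is a bounded interval and $a$ is real and continuous on $[0,\tau]\times\overline\Omega$, with $|a-1|\le1/2$. Such forms are symmetric, and so have the uniform square root property.

\begin{theorem}\label{thm:mod}
Let $\omega:[0,\tau]\to[0,\infty)$ be non-decreasing, and consider the condition
\begin{equation}\label{sqDini}
\int_0^\tau\Big(\frac{\omega(t)}t\Big)^2dt<\infty .
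\end{equation}
\begin{itemize}
\item[(a)] Assume \eqref{mod} and \eqref{sqDini}, and let $1<p<\infty$. Then \eqref{P} has maximal $L_p$--regularity for the initial value $u_0$ if and only if $u_0\in Y_p$. In that case
\begin{equation}\label{est}
\norm u_{W^1_p(0,\tau;H)}+\norm{A(\cdot)u(\cdot)}_{L_p(0,\tau;H)}\le C\big[\norm f_{L_p(0,\tau;H)}+\norm{u_0}_{Y_p}\big].
\end{equation}
\item[(b)] Assume that $\omega$ is continuous and concave, that $\omega(0)=0$, and that \eqref{sqDini} fails. Then some scalar diffusion satisfies \eqref{mod} and has maximal $L_p$--regularity for no $p\in(1,\infty)$.
\end{itemize}
\end{theorem}

The first condition in \eqref{HOcond} gives $\omega(t)=O(t^{1/2})$ and hence implies \eqref{sqDini}. So Theorem~\ref{thm:mod} weakens that condition as far as possible, and removes the second one. For $\omega(t)=t^{1/2}|\log t|^{-\gamma}$ near $0$, the range $\gamma>1$ of \cite{HO} becomes the exact range $\gamma>1/2$. When $p=2$, the sufficiency of \eqref{sqDini} follows from \cite{AO} if the uniform square root property is assumed. We do not assume it.

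We obtain (a) from a more general result. It involves the square function
\[
S(t):=\Big(\int_0^\tau\frac{\beta(t,s)^2}{|t-s|^2}\,ds\Big)^{1/2}.
\]
Note that \eqref{mod} and \eqref{sqDini} make $S$ bounded, while $S\in L_2$ means $\cA\in W^{1/2}_2$.

\begin{theorem}\label{thm:S}
Problem \eqref{P} has maximal $L_p$--regularity for all $u_0\in Y_p$, and \eqref{est} holds, in each of the following cases:
\begin{itemize}
\item[(a)] $1<p<2$ and $\lambda^2|\{S>\lambda\}|\to0$ as $\lambda\to\infty$;
\item[(b)] $p=2$ and $S\in L_r(0,\tau)$ for some $r>2$;
\item[(c)] $2<p<\infty$ and $S\in L_p(0,\tau)$.
\end{itemize}
For $p=2$ and $u_0=0$ it suffices that $\int_0^\tau S^2\log(e+S)\,dt<\infty$.
\end{theorem}

In (b) and (c), $\cA$ has a continuous representative, and $A(0)$ refers to it. In (a) the forms may be discontinuous, and $Y_p=(H,V)_{2-2/p,p}$ whatever the value of $\cA(0)$.

The three thresholds are sharp. In (a), boundedness of $\lambda^2|\{S>\lambda\}|$ is not enough (Proposition~\ref{prop:rot}). In (c), $L_p$ cannot be replaced by a Lorentz space $L_{p,q}$ with $q>p$ (Proposition~\ref{prop:bump} and Lemma~\ref{lem:besov}). For $p=2$ we have the following.

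\begin{theorem}\label{thm:crit}
There is a scalar diffusion without maximal $L_2$--regularity such that $\cA\in W^{1/r}_r$ for all $1<r<\infty$ and
\[
\int_0^\tau S^2\log^\gamma(e+S)\,dt<\infty\qquad\text{for all }0\le\gamma<1.
\]
Its coefficient can be taken uniformly as close to $1$ as we wish.
\end{theorem}

Thus the first question of Problem 2 has a negative answer in all its versions, and the smallness hypothesis of \cite{AO} cannot be dropped. Our last result answers the second question, for every $p$.

\begin{theorem}\label{thm:besov}
Let $1<p<\infty$, $0<\sigma<1$ and $1\le r,q\le\infty$. Maximal $L_p$--regularity holds for all triples and all forms satisfying {\rm[H1]--[H4]} and $\cA\in B^\sigma_{r,q}$ if and only if both of the following conditions hold:
\begin{itemize}
\item[(i)] $\sigma>\frac12$, or $\sigma=\frac12$ and $q\le2$;
\item[(ii)] $\sigma-\frac1r\ge\max(0,\frac12-\frac1p)$, where equality is allowed only if $p<2$ and $q<\infty$, or if $p>2$ and $q\le p$.
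\end{itemize}
In particular, $\cA\in W^{1/2}_2$ guarantees maximal $L_p$--regularity exactly when $p<2$.
\end{theorem}

Some of the positive cases are covered by the papers quoted above. Two of our examples, Propositions~\ref{prop:rot} and \ref{prop:kato}, are not symmetric, and we do not claim the same classification within the class of symmetric forms.

Let us outline the proofs. As in \cite{HO}, we start from the formula of Acquistapace and Terreni \cite{AT}, which freezes the operator at time $t$. Achache and Ouhabaz \cite{AO} estimated its terms by quadratic estimates. We follow this idea, but use the norm of $V$ throughout, so that the energy inequality replaces the square root property. A pointwise bound of $\beta$ by $S$ then yields all values of $p$, without pseudo-differential operators. The logarithmic endpoint uses the half-derivative energy method of \cite{DZ,AE}.

The counterexamples are in Section~\ref{sec:counter}. As in \cite{F1,BMV}, we mostly choose the solution first and read off the form. Lacunary oscillations at parabolic frequencies, which give Theorem~\ref{thm:mod}(b), appear in \cite{N}. Theorem~\ref{thm:crit} needs a different mechanism. The coefficient runs slowly through many small loops, and each loop leaves one more factor of a Riesz product in the gradient of the solution.

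\section{Preparatory lemmas}

After adding $\delta$ to the operators and rescaling time, we may take $\delta=0$ and $\tau=1$. We put $I=(0,1)$. Constants $C$ may depend on the forms and on the exponents, but not on $t,s,f,u_0$.

Let $\cI_\theta g(t)=\int_I|t-s|^{\theta-1}g(s)\,ds$. We use O'Neil's inequalities \cite{ON}: if $r>1$ and $1/r_1=1/r-\theta>0$, then
\begin{equation}\label{oneil}
\norm{\cI_\theta g}_{L_{r_1,r}}\le C\norm g_{L_r},\qquad \norm{wg}_{L_r}\le C\norm w_{L_{1/\theta,\infty}}\norm g_{L_{r_1,r}}.
\end{equation}

Write $X_{-1}=V'$, $X_0=H$, $X_1=V$ and $T_t(h)=e^{-h\cA(t)}$. Outside a fixed sector of angle less than $\pi/2$ one has the standard bounds
\[
\norm{(z-\cA(t))^{-1}}_{X_i\to X_j}\le C|z|^{-1+(j-i)/2},\qquad i\le j;
\]
see \cite[Section 2]{HO} and \cite[Chapter 1]{Obook}. The Cauchy integral for the semigroup gives
\begin{gather}
\norm{T_t(h)}_{X_i\to X_j}+h\norm{\cA(t)T_t(h)}_{X_i\to X_j}\le Ch^{(i-j)/2}\quad(i\le j),\label{sg}\\
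\norm{A(t)T_t(h)}_{V\to H}\le Ch^{-1/2}.\label{sg2}
\end{gather}
Inserting the resolvent identity in the same integral, and writing $E(h)=A(t)T_t(h)-A(s)T_s(h)$, we get
\begin{equation}\label{diff}
h^{1/2}\norm{T_t(h)-T_s(h)}_{H\to V}+h\norm{E(h)}_{H\to H}+h^{1/2}\norm{E(h)}_{V\to H}\le C\beta(t,s).
\end{equation}
Finally, differentiating $\norm{T_t(h)x}_H^2$ and using [H3] gives
\begin{equation}\label{energy}
\int_0^\infty\norm{T_t(h)x}_V^2\,dh\le\frac1{2\alpha}\norm x_H^2 .
\end{equation}
All these estimates also hold for the adjoint forms.

\begin{lemma}\label{lem:point}
For distinct $t,s\in I$,
\begin{equation}\label{point}
\beta(t,s)\le|t-s|^{1/2}(S(t)+S(s)).
\end{equation}
If $S\in L_r$ with $2<r<\infty$, then $\cA$ has a representative which is H\"older continuous of order $\frac12-\frac1r$, and $t^{-1/2}\beta(t,0)\in L_r(I)$.
\end{lemma}
\begin{proof}
Average $\beta(t,s)\le\beta(t,y)+\beta(s,y)$ over $y$ between $s$ and $t$, and apply the Cauchy--Schwarz inequality. This gives \eqref{point}. Hence the mean oscillation of $\cA$ on an interval $J$ is at most $2|J|^{1/2-1/r}\norm S_{L_r}$, and Campanato's criterion gives the H\"older representative. For this representative,
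\[
t^{-1/2}\beta(t,0)\le\sum_{k\ge0}2^{-k/2}\big(S(2^{-k}t)+S(2^{-k-1}t)\big).
\]
The $k$-th term has $L_r$ norm at most $C2^{-k(1/2-1/r)}\norm S_{L_r}$, which is summable.
\end{proof}

Every hypothesis in Theorem~\ref{thm:S} implies
\begin{equation}\label{weak}
\lambda^2|\{S>\lambda\}|\to0\qquad(\lambda\to\infty).
\end{equation}
For $\mu\ge0$ we define
\[
K_\mu g(t)=\int_0^te^{-\mu(t-s)}\frac{\beta(t,s)}{t-s}\,g(s)\,ds .
\]

\begin{lemma}\label{lem:K}
Assume \eqref{weak}, and let $1<r<\infty$, $1\le q\le\infty$. Then $K_\mu$ is bounded on $L_{r,q}(I)$, and its norm tends to $0$ as $\mu\to\infty$.
\end{lemma}
\begin{proof}
By interpolation it is enough to treat $L_r$. Fix $0<\theta<\min(1/r,1/r')$. From \eqref{point} and $\beta\le2M$ we get
\[
\beta(t,s)\le C|t-s|^\theta(S(t)^{2\theta}+S(s)^{2\theta}).
\]
Put $w_\lambda=S^{2\theta}\one_{\{S>\lambda\}}$. For $g\ge0$,
\[
K_\mu g(t)\le Cw_\lambda(t)\cI_\theta g(t)+C\cI_\theta(w_\lambda g)(t)+C\lambda^{2\theta}\int_0^te^{-\mu(t-s)}(t-s)^{\theta-1}g(s)\,ds.
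\]
By \eqref{oneil} and duality, the first two operators have norm at most $C\norm{w_\lambda}_{L_{1/\theta,\infty}}$. This tends to $0$ as $\lambda\to\infty$, by \eqref{weak}. The third operator is bounded on $L_r(I)$, with norm at most $C\lambda^{2\theta}\mu^{-\theta}$ when $\mu>0$. Choose first $\lambda$ and then $\mu$.
\end{proof}

For $f\in C_c^\infty(I;H)$ and $u_0\in H$ we keep the notation of \cite{HO}:
\[
Lf(t)=A(t)\int_0^tT_t(t-s)f(s)\,ds,\qquad Ru_0(t)=A(t)T_t(t)u_0 .
\]
An integration by parts shows that the integral lies in $\Dom(A(t))$. We also put
\[
\kappa(t)=\inf\{t^{-1/2}\norm x_H+\norm y_V:\ u_0=x+y\}.
\]
This function is non-increasing. With $R_0u_0(t)=A(0)T_0(t)u_0$, the estimates \eqref{sg}--\eqref{diff} give
\begin{gather}
\norm{T_t(t)u_0}_V+t^{1/2}\norm{Ru_0(t)}_H+t^{1/2}\norm{R_0u_0(t)}_H\le C\kappa(t),\label{R1}\\
\norm{Ru_0(t)-R_0u_0(t)}_H\le Ct^{-1/2}\beta(t,0)\kappa(t).\label{R2}
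\end{gather}

\begin{lemma}\label{lem:AT}
Let $u$ be Lions' solution with data $f\in C_c^\infty(I;H)$ and $u_0\in H$. Put $g=\norm{u(\cdot)}_V$ and
\[
G(t)=\Big(\int_0^t\frac{\beta(t,s)^2}{(t-s)^2}\,g(s)^2\,ds\Big)^{1/2}.
\]
Then, almost everywhere,
\begin{equation}\label{gineq}
g\le C\big(K_0g+\cI_{1/2}\norm{f(\cdot)}_H+\kappa\big).
\end{equation}
If $G(t)<\infty$, then $u(t)\in\Dom(A(t))$ and
\begin{equation}\label{Au}
\norm{A(t)u(t)-Lf(t)-Ru_0(t)}_H\le CG(t).
\end{equation}
\end{lemma}
\begin{proof}
Fix $t$ and put $\phi(s)=(\cA(t)-\cA(s))u(s)$. Then $u'+\cA(t)u=f+\phi$, so variation of constants in $V'$ gives
\[
u(t)=T_t(t)u_0+\int_0^tT_t(t-s)f(s)\,ds+y,\qquad y=\int_0^tT_t(t-s)\phi(s)\,ds .
\]
Since $\norm{\phi(s)}_{V'}\le\beta(t,s)g(s)$, the inequality \eqref{gineq} follows from \eqref{sg} and \eqref{R1}.

If $G(t)<\infty$, the integral defining $y$ converges in $H$. For $x\in\Dom(A(t)^*)$, the estimate \eqref{sg} with $i=j=1$ gives
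\[
\norm{A(t)^*T_t(h)^*x}_V\le Ch^{-1}\norm{T_t(h/2)^*x}_V.
\]
By the Cauchy--Schwarz inequality and \eqref{energy},
\[
|[y\,|\,A(t)^*x]|\le C\int_0^t\frac{\beta(t,s)g(s)}{t-s}\,\norm{T_t(\tfrac{t-s}2)^*x}_V\,ds\le CG(t)\norm x_H .
\]
Hence $y\in\Dom(A(t))$ and $\norm{A(t)y}_H\le CG(t)$.
\end{proof}

\begin{lemma}\label{lem:L}
Assume \eqref{weak}. Then $\norm{Lf}_{L_p(I;H)}\le C\norm f_{L_p(I;H)}$ for every $1<p<\infty$.
\end{lemma}
\begin{proof}
For $\eps>0$ let $L_\eps$ and $\tilde L_\eps$ be the operators with the bounded kernels
\[
k(t,s)=\one_{\{s<t\}}A(t)T_t(t-s+\eps),\qquad \tilde k(t,s)=\one_{\{s<t\}}A(s)T_s(t-s+\eps).
\]
Since $L_\eps f(t)=T_t(\eps)Lf(t)\to Lf(t)$, it suffices to bound $L_\eps$ uniformly in $\eps$. By \eqref{diff} and Lemma~\ref{lem:K}, $L_\eps-\tilde L_\eps$ is uniformly bounded on each $L_p(I;H)$.

Let $s<t$ and $h=(t-s+\eps)/2$. Then $[k(t,s)x\,|\,y]=\fa(t;T_t(h)x,T_t(h)^*y)$. Replacing $T_t(h)x$ by $T_s(h)x$ and using \eqref{sg} and \eqref{diff}, we find
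\[
|[k(t,s)x\,|\,y]|\le M\norm{T_s(h)x}_V\norm{T_t(h)^*y}_V+C\frac{\beta(t,s)}{t-s}\norm x_H\norm y_H .
\]
Take $x=f(s)$ and $y=v(t)$, and integrate over $s<t$. For the first term use the Cauchy--Schwarz inequality, and then \eqref{energy} in the variable $t$ for one factor and in the variable $s$ for the other. For the second term use Lemma~\ref{lem:K}. It follows that $L_\eps$, and hence $\tilde L_\eps$, is uniformly bounded on $L_2(I;H)$.

By analyticity of the semigroups,
\[
\norm{k(t,s)-k(t,s')}+\norm{\tilde k(s,t)-\tilde k(s',t)}\le C\frac{|s-s'|}{|t-s|^2}\qquad\text{if }|t-s|\ge2|s-s'|.
\]
So $L_\eps$ and $\tilde L_\eps^*$ satisfy H\"ormander's condition. The vector-valued Calder\'on--Zygmund theorem \cite{RRT} bounds them uniformly on $L_p(I;H)$ for $1<p\le2$. By duality $\tilde L_\eps$, and hence $L_\eps$, is uniformly bounded for $p\ge2$ as well.
\end{proof}

From now on $\cA$ is extended to an even $2$-periodic function on $\RR$, and $\cM$ denotes the Hardy--Littlewood maximal operator acting on such functions. For $j\ge0$ and $1\le\rho<\infty$ put
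\[
m_{j,\rho}(t)=\Big(2^{j-1}\int_{|s-t|<2^{-j}}\beta(t,s)^\rho\,ds\Big)^{1/\rho},\qquad S_\rho=\Big(\sum_{j\ge0}2^jm_{j,\rho}^2\Big)^{1/2}.
\]
Reflecting a point into $I$ does not increase its distance from $t\in I$. Hence $S_2$ is pointwise comparable to $S$ on $I$. Also, $S_\rho$ increases with $\rho$. The next lemma is a converse to this.

\begin{lemma}\label{lem:means}
Let $1<\rho<2$ and $\rho<\nu<\infty$, with $\gamma:=1/\rho-1/\nu<1/2$. If $S_\rho\in L_{2,q}(I)$ for some $1\le q\le\infty$, then $S_\nu\in L_{2,q}(I)$.
\end{lemma}
\begin{proof}
The fractional Sobolev inequality \cite{DPV}, scaled to an interval $J$, reads
\[
\Big(\frac1{|J|}\int_J|\phi|^\nu\Big)^{\rho/\nu}\le\frac C{|J|}\int_J|\phi|^\rho+C|J|^{\gamma\rho-1}\int_J\int_J\frac{|\phi(s)-\phi(s')|^\rho}{|s-s'|^{1+\gamma\rho}}\,ds'\,ds .
\]
Apply it with $J=(t-2^{-j},t+2^{-j})$, $j\ge1$, and $\phi=\beta(t,\cdot)$. Since $|\phi(s)-\phi(s')|\le\beta(s,s')$, the inner integral is at most $C\sum_{k\ge j-1}2^{k\gamma\rho}m_{k,\rho}(s)^\rho$. With $F_k=(2^{k/2}m_{k,\rho})^\rho$ we obtain
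\[
(2^{j/2}m_{j,\nu})^\rho\le CF_j+C\sum_{k\ge j-1}2^{-(k-j)(1/2-\gamma)\rho}\cM F_k .
\]
As $m_{0,\nu}\le2M$, Young's inequality in the index $j$ gives
\[
S_\nu^\rho\le C+C\norm{(\cM F_k)_k}_{\ell_{2/\rho}},\qquad\text{while}\quad \norm{(F_k)_k}_{\ell_{2/\rho}}=S_\rho^\rho .
\]
By the Fefferman--Stein inequality \cite{FS}, $\cM$ is bounded on $L_r(\ell_{2/\rho})$ for $1<r<\infty$. By real interpolation it is bounded on $L_{2/\rho,q/\rho}(\ell_{2/\rho})$, and the lemma follows.
\end{proof}

We shall use some standard properties of Besov spaces of Banach-valued functions; see \cite{Simon}. They are preserved by reflection. In their definition one may take the supremum over all increments of length at most $h$. Moreover $B^\sigma_{r,q}\subset B^{\sigma-1/r+1/r_1}_{r_1,q}$ if $r_1\ge r$ and the new smoothness is positive. Part (b) of the next lemma is a version of the Jawerth--Franke embeddings, and its proof is the usual interpolation argument; compare \cite{J}.

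\begin{lemma}\label{lem:besov}
{\rm(a)} If $\cA\in B^{1/2}_{r,2}$ with $2\le r\le\infty$, then $S\in L_r$.

{\rm(b)} Let $2\le\ell<\infty$, $\sigma>\frac12$ and $\sigma-\frac1r=\frac12-\frac1\ell$. If $\cA\in B^\sigma_{r,q}$, then $S\in L_{\ell,q}$.
\end{lemma}
\begin{proof}
Part (a) is Minkowski's inequality in $L_{r/2}$. In (b) we have $r<\ell$. Choose $r<r_0<\ell<r_1<\infty$, with $r_0>2$ if $\ell>2$, and put $\rho=\min(r_0,2)$. Jensen's inequality and the Besov embedding give a sequence $(c_j)\in\ell_q$ such that
\[
\norm{2^{j/2}m_{j,\rho}}_{L_{r_i}(I)}\le2^{j/2}\sup_{|h|\le2^{-j}}\norm{\beta(\cdot+h,\cdot)}_{L_{r_i}(I)}\le c_j2^{j(1/\ell-1/r_i)},\qquad i=0,1.
\]
Let $1/\ell=(1-\theta)/r_0+\theta/r_1$. By the $J$-method of real interpolation,
\[
S_\rho\le\sum_j2^{j/2}m_{j,\rho}\in(L_{r_0},L_{r_1})_{\theta,q}=L_{\ell,q}.
\]
If $\ell>2$, then $\rho=2$ and we are done. If $\ell=2$, apply Lemma~\ref{lem:means} with $\nu=2$.
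\end{proof}

\section{Proofs of the main results}

We begin with two remarks. First, a solution in the sense of Definition~\ref{def} is unique, because $\norm{u(t)}_H^2$ is non-increasing when $f=0$. Second, such a solution satisfies $\alpha\norm{u(t)}_V^2\le\norm{A(t)u(t)}_H\norm{u(t)}_H$, so it lies in $L_2(I;V)$. It therefore coincides with Lions' solution whenever $f\in L_2(I;H)$.

\begin{proof}[Proof of Theorem~\ref{thm:S}]
It suffices to prove \eqref{est} for Lions' solution with $f\in C_c^\infty(I;H)$. The general case follows by density, since each $A(t)$ is closed. In view of the equation, we only need to bound one of $u'$ and $A(\cdot)u(\cdot)$.

Put $\Theta=\norm f_{L_p(I;H)}+\norm{u_0}_{Y_p}$. We define a function space $Z$ on $I$ as follows:
\begin{itemize}
\item[(a)] $Z=L_{p^*,p}$, where $1/p^*=1/p-1/2$;
\item[(b)] $Z=L_{r_1}$, where we take $r<\infty$ and $1/r+1/r_1=1/2$;
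\item[(c)] $Z=L_\infty$.
\end{itemize}

\emph{Step 1: the initial value.} Since $\alpha\norm x_V^2\le\norm x_H\norm{A(0)x}_H$, the space $(H,\Dom(A(0)))_{1/2,1}$ embeds in $V$. For $p>2$ this gives $Y_p\subset V$, so $\kappa$ is bounded. For $p<2$, reiteration gives $Y_p\subset(H,V)_{2-2/p,p}$. As $\kappa$ is non-increasing, this means that
\begin{equation}\label{kappa}
\norm\kappa_{L_{p^*,p}}=\norm{t^{-1/2}\kappa}_{L_p}\le C\norm{u_0}_{Y_p}.
\end{equation}
Since $Y_2\subset Y_p$ for all $p<2$, it follows that $\kappa$ lies in every $L_n$, $n<\infty$, when $u_0\in Y_2$. So $\norm\kappa_Z\le C\Theta$ in all three cases.

Recall that $u_0\in Y_p$ if and only if $R_0u_0\in L_p(I;H)$, with the corresponding equivalence of norms \cite[1.14.5]{Tr}. With \eqref{R1}, this shows in passing that $Y_p=(H,V)_{2-2/p,p}$ for $p<2$. We also obtain
\[
\norm{Ru_0}_{L_p(I;H)}\le C\Theta.
\]
In case (a) this follows from \eqref{R1} and \eqref{kappa}. In cases (b) and (c) it follows from \eqref{R2}, Lemma~\ref{lem:point} and H\"older's inequality.

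\emph{Step 2: $\norm g_Z\le C\Theta$.} The operator $\cI_{1/2}$ maps $L_p(I)$ into $Z$. So \eqref{gineq} shows that $g_\mu(t)=e^{-\mu t}g(t)$ satisfies
\[
g_\mu\le C_0K_\mu g_\mu+\phi,\qquad\text{with }\phi\ge0,\quad\norm\phi_Z\le C\Theta.
\]
For large $\mu$, the positive operator $C_0K_\mu$ has norm at most $1/2$ both on $L_2$ and on $Z$. This follows from Lemma~\ref{lem:K}, and for $Z=L_\infty$ from the H\"older continuity of $\cA$. We iterate the inequality. Since $g_\mu\in L_2$, the remainder tends to $0$ in $L_2$. Hence $g_\mu\le\sum_{n\ge0}(C_0K_\mu)^n\phi$, which proves the claim.

\emph{Step 3: $\norm G_{L_p}\le C\norm g_Z$.} In case (c), $G\le S\norm g_{L_\infty}$. In case (b), Fubini's theorem gives $\norm G_{L_2}\le\norm{Sg}_{L_2}\le\norm S_{L_r}\norm g_{L_{r_1}}$.

In case (a), choose $2<n<p^*$ and let $1/\nu+1/n=1/2$. Extend $g$ in the same way as $\cA$. H\"older's inequality on each dyadic scale gives
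\[
G(t)^2\le C\sum_{j\ge0}4^j\int_{|s-t|<2^{-j}}\beta(t,s)^2g(s)^2\,ds\le CS_\nu(t)^2\,\big(\cM(g^n)(t)\big)^{2/n}.
\]
Take $\rho<2$ so close to $2$ that $1/\rho-1/\nu<1/2$. Since $S_\rho\le CS\in L_{2,\infty}$, Lemma~\ref{lem:means} gives $S_\nu\in L_{2,\infty}$. The operator $\cM$ is bounded on $L_{p^*/n,p/n}$, so the claim follows from \eqref{oneil}.

Steps 1--3, together with \eqref{Au} and Lemma~\ref{lem:L}, prove (a), (b) and (c).

\emph{Step 4: the logarithmic endpoint.} Let $p=2$, $u_0=0$ and $\int_IS^2\log(e+S)<\infty$. In this step we work on $\RR$. We put
\[
\tilde S(t)^2=\int_\RR\frac{\beta(t,s)^2}{|t-s|^2}\,ds,\qquad
[v]_X^2=\int_\RR\int_\RR\frac{\norm{v(t)-v(s)}_X^2}{|t-s|^2}\,ds\,dt=2\pi\int_\RR|\xi|\,\norm{\hat v(\xi)}_X^2\,d\xi ,
\]
where $X$ is a Hilbert space. The function $\tilde S$ is even and $2$-periodic, and $\tilde S^2\le3S^2+8M^2$ on $I$. We claim that for every $\eps>0$ and every scalar function $\phi$,
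\begin{equation}\label{formbound}
\norm{\tilde S\phi}_{L_2}\le\eps[\phi]+C_\eps\norm\phi_{L_2}.
\end{equation}
Indeed, Trudinger's embedding \cite{Str} bounds the norm of $|\phi|^2$ in $\exp L$ on a unit interval by $C\norm\phi^2_{W^{1/2}_2}$. The norm of $\tilde S^2\one_{\{\tilde S>\lambda\}}$ in $L\log L(I)$ tends to $0$ as $\lambda\to\infty$. Apply H\"older's inequality for these two Orlicz spaces on each interval $(k,k+1)$, and sum over $k$. This gives \eqref{formbound}.

Let $\cA_n=\varrho_n*\cA$, where $(\varrho_n)$ is a non-negative mollifier. These operators are Lipschitz in $t$ and have the same constants $M$ and $\alpha$. Their square functions satisfy $\tilde S_n^2\le\varrho_n*\tilde S^2$. The right side of \eqref{formbound} is translation invariant, so \eqref{formbound} holds for $\tilde S_n$ with the same constants.

Let $v$ be Lions' solution for $\cA_n$ on $(0,\infty)$ with data $f\in C_c^\infty(I;H)$ and $v(0)=0$, extended by zero to $t<0$. Write $\norm\cdot$ for the norm of $L_2(\RR;H)$, and put $g=\norm{v(\cdot)}_V$. Then $\norm g_{L_2}\le C\norm f$, so \eqref{formbound} gives
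\begin{equation}\label{Sg}
\norm{\tilde S_ng}_{L_2}\le\eps[v]_V+CC_\eps\norm f .
\end{equation}
The difference $\Delta_hv=v(\cdot+h)-v$ solves
\[
(\Delta_hv)'+\cA_n(\cdot+h)\Delta_hv=\Delta_hf-(\Delta_h\cA_n)v .
\]
Testing with $\Delta_hv$, we get
\[
\alpha\norm{\Delta_hv}_{L_2(V)}^2\le\Re\int_\RR[\Delta_hf\,|\,\Delta_hv]\,dt+\norm{(\Delta_h\cA_n)v}_{L_2(V')}\norm{\Delta_hv}_{L_2(V)} .
\]
As $f$ and $\cA_n$ are Lipschitz, this shows first that $v\in W^1_2(\RR;V)$. So all the quantities below are finite. Integrating against $dh/h^2$ and using Plancherel's theorem, we obtain
\[
\alpha[v]_V^2\le2\pi\norm f\norm{v'}+\norm{\tilde S_ng}_{L_2}[v]_V .
\]
By \eqref{Sg} with $\eps=\alpha/2$, we get $[v]_V^2\le C\norm f(\norm f+\norm{v'})$. Moreover, $[\cA_nv]_{V'}\le M[v]_V+\norm{\tilde S_ng}_{L_2}$. Testing the equation with $v'$ now gives
\[
\norm{v'}^2\le\norm f\norm{v'}+\tfrac1{2\pi}[\cA_nv]_{V'}[v]_V\le C\norm f(\norm f+\norm{v'}).
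\]
Thus $\norm{v'}\le C\norm f$, uniformly in $n$. Along a subsequence, these solutions converge weakly in $W^1_2(I;H)\cap L_2(I;V)$. Since $\cA_n\to\cA$ boundedly and almost everywhere, the limit is Lions' solution for $\cA$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}{\rm(a)}]
Here $S$ is bounded and $\beta(t,s)\le C|t-s|^{1/2}$. So Theorem~\ref{thm:S} applies to every $u_0\in Y_p$.

Conversely, let $u$ be a solution as in Definition~\ref{def}. From $u_0=u(t)-\int_0^tu'$ we get
\[
\norm{Ru_0(t)}_H\le\norm{A(t)u(t)}_H+\frac Ct\int_0^t\norm{u'(s)}_H\,ds .
\]
By Hardy's inequality, $Ru_0\in L_p(I;H)$. By \eqref{R2}, the difference $Ru_0-R_0u_0$ is bounded in norm by $C\norm{u_0}_H\,\omega(t)/t$, which lies in $L_2$. Hence $u_0\in Y_{\min(p,2)}$. If $p>2$, Step 1 now gives $\kappa\in L_p$. Then \eqref{R2} gives $R_0u_0\in L_p(I;H)$, that is, $u_0\in Y_p$.
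\end{proof}

Theorem~\ref{thm:mod}(b) and Theorem~\ref{thm:crit} are proved in the next section, as are the three propositions used below.

\begin{proof}[Proof of Theorem~\ref{thm:besov}]
Put $\ell=\max(p,2)$, so that the right side of (ii) equals $\frac12-\frac1\ell$.

Assume (i) and (ii). If the inequality in (ii) is strict, then $\cA\in B^{1/2}_{r_1,2}$ for some $r_1>\ell$. This is immediate if $\sigma=\frac12$, and follows from the Besov embeddings if $\sigma>\frac12$. Then $S\in L_{r_1}$ by Lemma~\ref{lem:besov}(a). If equality holds, then $p\ne2$. In that case Lemma~\ref{lem:besov} gives $S\in L_\ell$ when $\sigma=\frac12$, and $S\in L_{\ell,q}$ when $\sigma>\frac12$. For $p>2$ and $q\le p$ this implies $S\in L_p$. For $p<2$ and $q<\infty$ it implies \eqref{weak}. In each case Theorem~\ref{thm:S} applies.

Suppose that (i) fails. The function $\omega(t)=t^{1/2}(2+|\log t|)^{-1/2}$ is increasing and concave on $(0,1]$, and it violates \eqref{sqDini}. The scalar diffusion given by Theorem~\ref{thm:mod}(b) lies in $B^{1/2}_{\infty,q_1}$ for all $q_1>2$, and hence in $B^\sigma_{r,q}$.

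Suppose that (ii) fails. If $p>2$, use Proposition~\ref{prop:bump}. If $p\le2$ and $\sigma<1/r$, choose $r_1>r$ with $\sigma<1/r_1$. Then $B^{1/r_1}_{r_1,\infty}\subset B^\sigma_{r,q}$, and Proposition~\ref{prop:rot} applies. The same proposition covers $\sigma=1/r$ with $q=\infty$. The remaining case, $p=2$ and $\sigma=1/r$, is covered by Proposition~\ref{prop:kato}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

We keep $\tau=1$; other values are obtained by parabolic scaling. For scalar diffusions we take $\Omega=(-3\pi,3\pi)$ and $\norm v_V=\norm{v_x}_{L_2}$, so that $\beta(t,s)\le\norm{a(t)-a(s)}_\infty$. We fix a real $\Psi\in C_c^\infty(\Omega)$ with $\Psi'=1$ on $[-2\pi,2\pi]$.

\subsection{Lacunary coefficients}

\begin{lemma}\label{lem:lac}
Let $\phi_j\in C^1[0,1]$, $j\ge0$, be real functions with $\sum_j(\norm{\phi_j}_\infty+4^{-j}\norm{\phi_j'}_\infty)<\infty$. There is a scalar diffusion such that
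\[
\beta(t,s)\le\sum_j\big(|\phi_j(t)-\phi_j(s)|+4^{-j}|\phi_j'(t)-\phi_j'(s)|\big)/2,
\]
and for which maximal $L_p$--regularity implies $\big(\sum_j4^{-j}|\phi_j'|^2\big)^{1/2}\in L_p(\frac12,1)$.
\end{lemma}
\begin{proof}
Take a real $\zeta\in C_c^\infty(-2\pi,2\pi)$ equal to $1$ on $[-\pi,\pi]$. For $c>0$ put
\[
W(t,x)=c\,\zeta(x)\sum_j4^{-j}\phi_j(t)\sin(2^jx),\qquad a=\frac{1+W_t}{1+W_{xx}},\qquad U=\Psi+W_x .
\]
The series for $W_t$, $W_x$ and $W_{xx}$ converge uniformly. For small $c$, the coefficient $a$ defines a scalar diffusion with the stated bound on $\beta$.

We have $U\in C([0,1];V)\cap C^1([0,1];V')$ and $aU_x=\Psi'+W_t$. Hence $U'+\cA U=-\Psi''$. So $u=tU$ is Lions' solution for $u_0=0$ and $f=U-t\Psi''\in C([0,1];H)$. Maximal $L_p$--regularity would give $U\in W^1_p(\frac12,1;H)$. On $(-\pi,\pi)$ we have $U=\Psi+c\sum_j2^{-j}\phi_j(t)\cos(2^jx)$, and Bessel's inequality finishes the proof.
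\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:mod}{\rm(b)}]
Let $d_j$ be the slope of the chord of $\omega$ over $[4^{-j-1},4^{-j}]$, and let $d_{-1}=0$. By concavity, $\eps_j:=4^{-j}(d_j-d_{j-1})\ge0$. The function
\[
\omega_1(h)=\sum_{j\ge0}\eps_j\min(1,4^jh)
\]
is the piecewise linear interpolant of $\omega$ at the points $4^{-j}$. In particular $\omega_1\le\omega$ and $\sum\eps_j=\omega(1)$. Moreover,
\[
2^i\omega(4^{-i})=\sum_j2^{-|i-j|}\,2^j\eps_j .
\]
Since \eqref{sqDini} fails, the left side is not square summable. By Young's inequality, $\sum_j4^j\eps_j^2=\infty$.

Apply Lemma~\ref{lem:lac} with $\phi_j(t)=\frac12\eps_j\sin(4^jt)$. Then $\beta(t,s)\le\omega_1(|t-s|)$. By Minkowski's inequality,
\[
\int_{1/2}^1\Big(\sum_j4^{-j}|\phi_j'|^2\Big)^{1/2}dt\ge\frac12\Big(\sum_j4^j\eps_j^2\Big(\int_{1/2}^1|\cos4^jt|\,dt\Big)^2\Big)^{1/2}=\infty ,
\]
because the inner integrals tend to $1/\pi$. So maximal $L_p$--regularity fails for every $p$.
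\end{proof}

\begin{proposition}\label{prop:bump}
Let $p>2$ and $\gamma=\frac12-\frac1p$. There is a scalar diffusion without maximal $L_p$--regularity which lies in $B^\sigma_{r,q}$ whenever $\sigma-\frac1r<\gamma$, and whenever $\sigma-\frac1r=\gamma$ and $q>p$.
\end{proposition}
\begin{proof}
Take a real non-zero $\chi\in C_c^\infty(1,4)$. Apply Lemma~\ref{lem:lac} with $\phi_0=\phi_1=0$ and
\[
\phi_j(t)=j^{-1/p}4^{-j\gamma}\chi(4^j(t-\tfrac12)),\qquad j\ge2 .
\]
These functions have disjoint supports, and $\norm{2^{-j}\phi_j'}_{L_p}^p=j^{-1}\norm{\chi'}_{L_p}^p$. So maximal $L_p$--regularity fails. For $4^{-i-1}<h\le4^{-i}$,
\[
h^{-\sigma}\norm{\beta(\cdot+h,\cdot)}_{L_r}\le C\sum_{j\ge2}j^{-1/p}4^{-j(\gamma+1/r-\sigma)}\min\big(4^{(i-j)\sigma},4^{(j-i)(1-\sigma)}\big).
\]
In the stated cases this is the convolution of a sequence in $\ell_q$ with one in $\ell_1$.
\end{proof}

\subsection{The critical Sobolev space}

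For a function $b(t,x)$ on $\RR\times\Omega$ and $1<r\le2$ we put
\[
Q_rb(t)=\int_\RR\frac{\norm{b(t)-b(s)}_\infty^r}{|t-s|^2}\,ds .
\]

\begin{lemma}\label{lem:loop}
Fix $0<\eps\le1/8$. For all large $N$ there are a real Lipschitz function $b_N$ on $\RR\times\Omega$ with $|b_N|\le4\eps$, and a Lipschitz function $U_N:\RR\to V$, with the following properties. Here $A_N(t)$ is the operator with coefficient $1+b_N(t,\cdot)$.
\begin{itemize}
\item[(a)] $b_N(t,\cdot)=0$ for $|t|\ge\tau_N$, where $\tau_N\to0$.
\item[(b)] $U_N(t)\in\Dom(A_N(t))$ for all $t$. The functions $U_N$ and $U_N'+A_NU_N$ are bounded in $L_2(-1,1;H)$, uniformly in $N$.
\item[(c)] $\norm{U_N'}_{L_2(-\tau_N,\tau_N;H)}\to\infty$.
\item[(d)] For $1<r\le2$ and $0\le\gamma<1$,
\[
\int_{-1}^1Q_rb_N\,dt\to0,\qquad\int_{-1}^1Q_2b_N\,\log^\gamma(e+Q_2b_N)\,dt\to0 .
\]
\end{itemize}
\end{lemma}
\begin{proof}
Put
\[
\ell=\lceil e^{\sqrt N}\rceil,\quad\Lambda=2^\ell,\quad k_n=\Lambda^{2n},\quad k=k_{N+1},\quad\eta=(1+\eps^2/2)^{-N/4}.
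\]
We take $N$ so large that $\eta\le\eps$ and $\Lambda\ge N^24^N$. All constants below are independent of $N$.

\emph{Construction.} Let $y(t)=-\log|t|/\log\Lambda$ and $m(y)=\min(1,\max(0,y))$. Fix a real non-zero $\chi\in C_c^\infty(-1,1)$ with $|\chi|,|\chi'|\le1$. Define
\begin{align*}
\varphi_n(t)&=\eps\,m(y(t)-4n+2),&\psi_n(t)&=\eps\,m(y(t)-4n-1)\qquad(1\le n\le N),\\
\varphi_{N+1}(t)&=\eta\chi(k^2t),&\psi_{N+1}(t)&=-\eta\chi'(k^2t).
\end{align*}
For $x\in[0,2\pi]$ put
\[
v=\prod_{n=1}^{N+1}(1+\varphi_n(t)\sin k_nx),\qquad F=\prod_{n=1}^{N+1}(1+\psi_n(t)\sin k_nx),
\]
and put $v=F=1$ for the other $x\in\Omega$. Finally, let
\[
b_N=F/v-1,\qquad U=U_N=\Psi+\int_0^x(v-1)\,dz .
\]
Thus $v$ is the gradient of $U$ on $[0,2\pi]$, and $F$ is its flux. As $t$ approaches $0$, the $n$-th factor enters the gradient while $|t|\gg k_n^{-2}$, and enters the flux only when $|t|\ll k_n^{-2}$.

For $n\le N$ we have $\varphi_n=\psi_n$ unless $|y-4n|<2$. Also $\varphi_{N+1}=\psi_{N+1}=0$ unless $y>4N+4$. So at each time at most one factor survives in $F/v$. This gives $|b_N|\le4\eps$, and (a) with $\tau_N=\Lambda^{-2}$.

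By lacunarity, $\int_0^{2\pi}v\,dx=2\pi$. Hence $U=\Psi$ outside $[0,2\pi]$, and $U(t)\in V$. Since $v>0$, we also have $|U|\le C$. Moreover $(1+b_N)U_x=\Psi'+F-1$, which is Lipschitz in $x$. So $U(t)\in\Dom(A_N(t))$ and
\begin{equation}\label{resid}
U'+A_NU=U_t-F_x-\Psi''.
\end{equation}

\emph{Proof of {\rm(b)} and {\rm(c)}.} We work on $0\le x\le2\pi$, since $U_t$ and $F_x$ vanish elsewhere. Let $P_n=\prod_{i\le n}(1+\eps\sin k_ix)$. For $n\le N$ this trigonometric polynomial has degree at most $2k_n$, and the absolute values of its Fourier coefficients add up to at most $2^N$. Also $P_n(0)=1$. For $1\le n\le N+1$, an integration by parts gives
\begin{equation}\label{parts}
k_n\int_0^xP_{n-1}\sin k_nz\,dz=1-P_{n-1}\cos k_nx+\int_0^xP_{n-1}'\cos k_nz\,dz=-P_{n-1}\cos k_nx+O(1).
\end{equation}
Indeed, integrating term by term bounds the last integral by $C2^N\Lambda^{-2}$.

The derivatives $\varphi_n'$ have disjoint supports, and $v_t=\varphi_n'P_{n-1}\sin k_nx$ on the support of $\varphi_n'$. By \eqref{parts} and the product rule,
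\begin{align*}
U_t&=-\eta k\chi'(k^2t)\big(P_N\cos kx+O(1)\big)+\sum_{n\le N}O\big(2^Nk_n^{-1}|\varphi_n'|\big),\\
F_x&=-\eta k\chi'(k^2t)P_N\cos kx+\sum_{n\le N}O\big(2^Nk_n|\psi_n|\big).
\end{align*}
For $n\le N$, the function $\varphi_n'$ is supported in $|t|\ge\Lambda k_n^{-2}$ and is bounded by $1/|t|$. The function $\psi_n$ is supported in $|t|\le\Lambda^{-1}k_n^{-2}$. So each of the two sums has $L_2$ norm at most $CN2^N\Lambda^{-1/2}\le C$.

The terms containing $P_N\cos kx$ cancel in \eqref{resid}, and $\norm{k\chi'(k^2\cdot)}_{L_2}=\norm{\chi'}_{L_2}$. This proves (b). By lacunarity again,
\[
\int_0^{2\pi}P_N^2\cos^2kx\,dx=\pi(1+\eps^2/2)^N=\pi\eta^{-4}.
\]
Hence $\norm{U'}_{L_2(-\tau_N,\tau_N;H)}\ge c\eta^{-1}-C$ with $c>0$, which proves (c).

\emph{Proof of {\rm(d)}.} Put $d=\Lambda^{-4N-2}$ and $t^*=\max(|t|,d)$. Write $b_N=b^{(1)}+b^{(2)}$, where $b^{(1)}$ is supported in $|t|\ge d$ and $b^{(2)}$ in $|t|\le k^{-2}$. The first part is a Lipschitz function of $y$, with an absolute constant. Therefore
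\[
\norm{b^{(1)}(t)-b^{(1)}(s)}_\infty\le C\ell^{-1}|\log(t^*/s^*)|.
\]
For $|s|>d$ we use $|t-s|\ge|t^*-|s||$. For $|s|\le d<|t|$ we integrate $|t-s|^{-2}$ exactly. With $z=t^*/d$ this gives
\[
Q_rb^{(1)}(t)\le\frac{C}{\ell^rt^*}\Big(\int_0^\infty\frac{|\log x|^r}{(1-x)^2}\,dx+\frac{z\log^rz}{z^2-1}\Big)\le\frac{C_r}{\ell^rt^*},
\]
where the second term in the bracket is absent if $z=1$. The second part satisfies $|b^{(2)}|\le C\eta$ and $|\partial_tb^{(2)}|\le C\eta k^2$. Hence
\[
Q_rb^{(2)}(t)\le C_r\eta^rk^2(1+k^2|t|)^{-2}.
\]
Since $\log(1/d)\le CN\ell$, we conclude that
\[
\int_{-1}^1Q_rb_N\,dt\le C_r(N\ell^{1-r}+\eta^r)\to0 .
\]
Finally $Q_2b_N\le Ck^2$, so $\log(e+Q_2b_N)\le CN\ell$. The second integral in (d) is therefore at most $C(N\ell)^\gamma(N/\ell+\eta^2)$. This tends to $0$, because $\ell\approx e^{\sqrt N}$ while $\eta$ decays exponentially in $N$.
\end{proof}

For the rest of this section we fix disjoint open intervals $J_m\subset I$, $m\ge1$, with centres $t_m$. We also fix cut-off functions $\vartheta_m\in C_c^\infty(J_m)$ equal to $1$ near $t_m$. By the closed graph theorem, maximal $L_2$--regularity implies an estimate
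\begin{equation}\label{cg}
\norm{u'}_{L_2(I;H)}\le C\norm f_{L_2(I;H)}\qquad(u_0=0).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:crit}]
Fix $0<\eps_0\le1/8$. For each $m$ apply Lemma~\ref{lem:loop} with $\eps=2^{-m}\eps_0$ and a large $N=N_m$. Denote by $b_m$ and $U_m$ the resulting functions, translated by $t_m$. By (a), we may assume that $b_m$ is supported in the set where $\vartheta_m=1$. Then $a=1+\sum_mb_m$ is continuous, and $|a-1|\le4\eps_0$.

The function $u_m=\vartheta_mU_m$ solves \eqref{P} for the coefficient $a$, with $u_0=0$ and
\[
f_m=\vartheta_m'U_m+\vartheta_m(U_m'+AU_m).
\]
By (b), $\norm{f_m}_{L_2(I;H)}\le C_m$, with $C_m$ independent of $N_m$. By (c), we can choose $N_m$ so large that $\norm{u_m'}_{L_2(I;H)}\ge mC_m$. Then \eqref{cg} fails.

By (d), we can also arrange that the following quantities are at most $2^{-m}$ for all $i\le m$:
\begin{itemize}
\item the seminorm $(\int_IQ_rb_m\,dt)^{1/r}$, for $r=1+1/i$;
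\item the norm of $(Q_2b_m)^{1/2}$ in the Orlicz space on $I$ with Young function $x^2\log^{1-1/i}(e+x)$.
\end{itemize}
Each $b_m$ is Lipschitz, so these quantities are finite for all $i$. Since $S\le\sum_m(Q_2b_m)^{1/2}$, the triangle inequality gives the stated integrability of $S$. It also gives $\iint\beta(t,s)^r|t-s|^{-2}\,ds\,dt<\infty$ for $r=1+1/i$. As $\beta$ is bounded, this extends to all $r>1$, which means $\cA\in W^{1/r}_r$.
\end{proof}

\subsection{Two non-symmetric examples}

\begin{proposition}\label{prop:rot}
For each $1<p<\infty$ there are forms without maximal $L_p$--regularity such that $S(t)\le C(1-t)^{-1/2}$ and $\cA\in B^{1/r}_{r,\infty}$ for all $1<r<\infty$.
\end{proposition}
\begin{proof}
Let $H=\ell_2$, with basis $(e_n)_{n\ge0}$, and let $\norm x_V^2=\sum4^n|x_n|^2$. Let $E_n$ be the skew-adjoint operator with $E_ne_n=e_{n+1}$ and $E_ne_{n+1}=-e_n$, which annihilates the other basis vectors. Take a smooth real function $\theta$ equal to $\pi/2$ on $(-\infty,\frac13]$ and to $0$ on $[\frac23,\infty)$. For $t<1$ put
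\[
\theta_n(t)=\theta(4^n(1-t)),\qquad d_n(t)=\min\big(4^{n+1},\max(4^{n-1},(1-t)^{-1})\big).
\]
With $\gamma=1-1/p$, define $\cA(1)=\cA(0)$ and
\[
\cA(t)=\gamma\operatorname{diag}(d_n(t))-\sum_n\theta_n'(t)E_n\qquad(t<1).
\]
These forms are uniformly bounded and coercive, and $\norm{\cA'(t)}_{\mathcal B(V,V')}\le C/(1-t)$. So
\[
\beta(t,s)\le C\min\Big(1,\frac{|t-s|}{1-\max(t,s)}\Big).
\]
This gives the bound on $S$. It also gives $\norm{\beta(\cdot+h,\cdot)}_{L_r}^r\le C_rh$ for $r>1$.

For $4^{-n-1}\le1-t\le4^{-n}$ put
\[
U(t)=(1-t)^\gamma\big(\cos\theta_n(t)\,e_n+\sin\theta_n(t)\,e_{n+1}\big).
\]
These pieces fit together smoothly. On the $n$-th interval $d_n=d_{n+1}=(1-t)^{-1}$, so $U'+\cA U=0$. Since $\norm{U(t)}_V^2\le C(1-t)^{2\gamma-1}$, the function $tU$ is Lions' solution for the bounded right side $f=U$. But $\norm{U'(t)}_H\ge\gamma(1-t)^{-1/p}$, which is not in $L_p$ near $t=1$.
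\end{proof}

The last example refines Dier's use of a form without the square root property; see \cite[Section 5]{ADF}.

\begin{proposition}\label{prop:kato}
There are forms without maximal $L_2$--regularity such that $\cA\in B^{1/r}_{r,1}$ for all $1<r<\infty$.
\end{proposition}
\begin{proof}
By McIntosh's example (\cite{Mc}, see \cite[Section 2]{ADF}), there is a bounded coercive form $\mathfrak b$ on a pair $V_0\hookrightarrow H_0$ whose operator $B$ satisfies $\Dom(B^{1/2})\not\subset V_0$. Since $\Dom(B)$ is a core for $B^{1/2}$, the ratio $\norm x_{V_0}/\norm{B^{1/2}x}_{H_0}$ is unbounded on $\Dom(B)$.

For $x\in\Dom(B)$, the function $w(t)=\vartheta_m(t)e^{-|t-t_m|B}x$ is continuous with values in $V_0$. It satisfies $\norm{w'+Bw}_{L_2(I;H_0)}\le C_m\norm{B^{1/2}x}_{H_0}$, because $\Dom(B^{1/2})=(H_0,\Dom(B))_{1/2,2}$. So there is a function $w_m$ of this type with
\[
\norm{w_m'+Bw_m}_{L_2(I;H_0)}\le1,\qquad\norm{w_m(t_m)}_{V_0}\ge4^m .
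\]
Put $\xi_m=w_m(t_m)/\norm{w_m(t_m)}_{V_0}$.

Let $H=H_0\oplus\ell_2$ and $V=V_0\oplus\{z:\sum_{n\ge1}n|z_n|^2<\infty\}$. With $\chi$ as in Lemma~\ref{lem:loop}, define
\[
\fa(t;(x,z),(\tilde x,\tilde z))=\mathfrak b(x,\tilde x)+\sum_nnz_n\overline{\tilde z_n}+\eps\sum_m2^{-m}\chi(n_m(t-t_m))\,n_m^{1/2}(x\,|\,\xi_m)_{V_0}\overline{\tilde z_{n_m}} .
\]
Here $\eps>0$ is small enough for coercivity, and the integers $n_m$ are so large that the $m$-th term is supported in $J_m$. By scaling, the $B^{1/r}_{r,1}$ seminorm of that term is at most $C_r2^{-m}$, whatever $n_m$ is. Hence $\cA\in B^{1/r}_{r,1}$.

The solution for $f=(w_m'+Bw_m,0)$ has the form $(w_m,z(t)e_{n_m})$. The rescaled function $\tilde z(y)=n_m^{1/2}z(t_m+y/n_m)$ satisfies $\tilde z(-1)=0$ and
\[
\tilde z'+\tilde z=-\eps2^{-m}\chi(y)\,(w_m(t_m+y/n_m)\,|\,\xi_m)_{V_0}.
\]
As $n_m\to\infty$, the norm $\norm{\tilde z'}_{L_2(-1,1)}$ tends to $c\,\eps2^{-m}\norm{w_m(t_m)}_{V_0}\ge c\,\eps2^m$, where $c>0$ depends only on $\chi$. Since $\norm{z'}_{L_2(I)}\ge\norm{\tilde z'}_{L_2(-1,1)}$, the estimate \eqref{cg} fails if the $n_m$ are chosen large enough.
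\end{proof}

\section{Examples}

We illustrate the positive results with elliptic operators. Let $H=L_2(\RR^d)$, $V=W^1_2(\RR^d)$ and
\[
\fa(t;v,w)=\int_{\RR^d}a(t,x)\nabla v\cdot\overline{\nabla w}\,dx,
\]
where $a$ is a bounded, measurable, uniformly elliptic complex matrix. Then $\beta(t,s)\le\norm{a(t)-a(s)}_\infty$. Suppose that for some $\gamma>1/2$,
\[
\norm{a(t)-a(s)}_\infty\le C|t-s|^{1/2}\log^{-\gamma}\big(e+|t-s|^{-1}\big).
\]
By Theorem~\ref{thm:mod}, the equation $u_t-\operatorname{div}(a\nabla u)=f$ has maximal $L_p$--regularity in $L_2(\RR^d)$ for every $1<p<\infty$. For $p<2$ the admissible initial values are exactly those in $B^{2-2/p}_{2,p}(\RR^d)$. For $p=2$ they are exactly those in $W^1_2(\RR^d)$, by the solution of the Kato problem \cite{AHLMT}.

If we only know that $a\in W^{1/2}_2(0,\tau;L_\infty(\RR^d))$, the coefficient may be discontinuous in time. Theorem~\ref{thm:S} still gives maximal $L_p$--regularity for all $p<2$ and all $u_0\in B^{2-2/p}_{2,p}(\RR^d)$. The same theorems apply on domains, with Dirichlet, Neumann or time-dependent Robin boundary conditions. Theorems~\ref{thm:mod}(b) and \ref{thm:crit} show that, already on an interval, one can include neither $\gamma=1/2$ in the first statement nor $p=2$ in the second.

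\end{document}
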